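\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\M}{\boldsymbol{M}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\Dia}{\Diamond}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Infinitary Unification and Magari Algebras]{Infinitary Unification\\ and Varieties of Magari Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Unification type, retract, projective unifier, admissible rule, provability logic, Magari algebra.}

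\begin{abstract}
A normal modal logic has infinitary unification type iff each of its unification problems has a minimal complete set of solutions, but some problem has no finite one. The other three unification types are realized by familiar logics, and it has been an open problem whether this one is realized at all. We prove that it is, by $2^{\aleph_0}$ extensions of the provability logic $\GL$. For $I\subseteq\omega$, let $\GL_I$ be the logic of the finite trees in which no two siblings share a depth belonging to $I$. Then $\GL_I$ is infinitary if $I$ is infinite, and finitary otherwise. The infinitary logic $\GL_\omega$ is decidable, as is its admissibility problem. These results rest on a general description of maximal unifiers, as retractions of free algebras, for logics whose branching is regulated by depth.
\end{abstract}

\maketitle

\section{Introduction}

To unify a formula in a logic is to turn it into a theorem by a substitution. When the logic is algebraized by a variety, this amounts to mapping a finitely presented algebra into a free one. The unifiers of a formula may or may not all be instances of a single unifier. Failing that, one looks for a \emph{basis}, i.e., a set of pairwise incomparable unifiers of which all others are instances. A logic is \emph{nullary} if some formula has no basis. Otherwise it is \emph{unitary}, \emph{finitary} or \emph{infinitary}, according to the sizes of the bases that occur. Bases matter in the study of inference rules, because a rule is admissible iff its conclusion is unified by each member of a basis for its premise.

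Classical propositional logic is unitary, and so is every normal extension of $\mathbf{S4.3}$ \cite{DW12}. Ghilardi \cite{Ghi99,Ghi00} proved that intuitionistic logic, $\mathbf{K4}$, $\mathbf{S4}$ and $\GL$ are finitary, and Je\v{r}\'abek \cite{Jer15b} extended his method to all cluster-extensible logics. The basic modal logic $\mathbf{K}$ is nullary \cite{Jer15a}, as are various logics of finite frames \cite{DKW22}.

The remaining type has long been known in algebra, where semigroups exhibit it \cite{Plo72}. In modal logic, the lack of examples has been remarked on repeatedly (see \cite{BGRT23,DKW22}, for instance), and to our knowledge the following question has remained open.
\begin{quote}
\emph{Is there a normal modal logic whose unification type is infinitary?}
\end{quote}
No such logic can extend $\mathbf{S4.2}$, because the unifiers of a formula are then directed \cite{GS04}. The nearest positive result known to us concerns the description logic $\mathcal{EL}$. It is nullary in the usual sense, but it becomes infinitary when substitutions are compared on all variables, including those absent from the problem \cite{BF25}. The difficulty is that one formula with infinitely many maximal unifiers is not enough: \emph{every} formula must be shown to have a basis.

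We answer the question affirmatively. Our construction resembles one used by Moraschini, Raftery and Wannenburg \cite{MRW20}. They reduce completeness properties of quasivarieties to the existence of homomorphisms and retracts, and they obstruct unwanted homomorphisms by means of a `hat' construction on posets. It adjoins a new point $e_{ab}$ beneath any two distinct points $a,b$ of depth $2$. A $p$-morphism has to send $e_{ab}$ somewhere, and they arrange that no suitable image exists. In this way, they obtain $2^{\aleph_0}$ structurally incomplete varieties of Brouwerian algebras. They do not consider unification types.

Here, the need to assign values to points like $e_{ab}$ will be the only constraint on a unifier. We supply such a point whenever $a$ and $b$ have different depths, and withhold it when they share a depth from a prescribed set $I$. Each omission permits a unifier that cannot be reconciled with the others, while the points that are supplied ensure that bases exist. We work above $\GL$, i.e., with Magari algebras, because depths are named there by elements of the $0$-generated subalgebra, and so no substitution can disturb them.

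The first part of the paper is general. It shows that, for the logic of any `loose' branching pattern, every formula has a basis consisting of retractions (Theorem~\ref{bases}). The construction of these retractions is a variant of Ghilardi's. The second part applies this to the logics $\GL_I$ and their analogues of bounded branching. We determine their types (Theorem~\ref{main}) and find infinitary logics among them that are decidable and have decidable admissibility problems (Theorem~\ref{decidable}).

\section{Preliminaries}

Formulas are built from an infinite set $\Var$ of variables, using $\bot$, $\to$ and $\Box$. The other connectives, including $\Dia$, are defined as usual. A \emph{logic} is a normal modal logic, identified with its set of theorems. A \emph{substitution} is an endomorphism of the formula algebra, and $\theta\sigma$ denotes the composite $\psi\mapsto\theta(\sigma\psi)$. When a substitution is specified on some variables, it is understood to fix the rest.

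\begin{Definition}
Let $\LL$ be a logic and $\varphi$ a formula. A substitution $\sigma$ is a \emph{unifier} of $\varphi$ if $\sigma\varphi\in\LL$. For substitutions $\sigma,\tau$, we write $\sigma\preccurlyeq\tau$, and call $\sigma$ an \emph{instance} of $\tau$, if there is a substitution $\theta$ such that
\[
\sigma x\leftrightarrow\theta\tau x\in\LL\quad\text{for each variable $x$ occurring in $\varphi$.}
\]
A set of unifiers of $\varphi$ is \emph{complete} if every unifier of $\varphi$ is an instance of one of its members. It is a \emph{basis} if, moreover, its members are pairwise $\preccurlyeq$-incomparable.
\end{Definition}

All bases for $\varphi$ have the same cardinality. The logic $\LL$ is \emph{nullary} if some formula has no basis. Suppose it is not nullary. Then it is \emph{infinitary} if some basis is infinite, \emph{unitary} if no basis has more than one member, and \emph{finitary} in the remaining case. We write $\sigma\equiv\tau$ if $\sigma x\leftrightarrow\tau x\in\LL$ for \emph{all} $x\in\Var$.

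By a \emph{tree} we mean a finite rooted tree, regarded as a Kripke frame in which each point sees exactly its proper descendants. The \emph{depth} $d(u)$ of a point $u$ is $0$ if $u$ is a leaf; otherwise, it exceeds by $1$ the greatest depth of a child of $u$. The depth of a tree is that of its root. A \emph{chain} is a tree in which no point has two children. The formula $\Box^n\bot$ holds at $u$ iff $d(u)<n$, so the variable-free formula
\[
\delta_n:=\Box^{n+1}\bot\wedge\neg\Box^n\bot
\]
holds at $u$ iff $d(u)=n$.

A \emph{model} $\M$ is a tree in which each point has a \emph{label}, viz.\ the set of variables true there. The \emph{cone} of a point $u$ is the submodel comprising $u$ and its descendants. Given a substitution $\sigma$, let $\sigma\M$ be the model on the same tree in which a variable $x$ holds at $u$ iff $\M,u\models\sigma x$. The operation $\M\mapsto\sigma\M$ commutes with the formation of cones, and
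\begin{equation}\label{subst}
\sigma\M,u\models\psi\ \text{ iff }\ \M,u\models\sigma\psi,
\qquad\text{whence}\qquad
(\theta\sigma)\M=\sigma(\theta\M).
\end{equation}

The logic $\GL$ extends $\mathbf{K}$ by the axiom $\Box(\Box p\to p)\to\Box p$. Its extensions correspond to the varieties of \emph{Magari algebras} (a.k.a.\ diagonalizable algebras). We need two classical results, for which see \cite{Boo93,Smo85}.

\begin{Theorem}\label{segerberg}
\textup{(Segerberg)} The theorems of\/ $\GL$ are just the formulas valid in all trees.
\end{Theorem}

\begin{Theorem}\label{fixed}
\textup{(de Jongh, Sambin)} Let $\beta_1,\dots,\beta_m$ be formulas in the variables $\bar x,y_1,\dots,y_m$, where every occurrence of each $y_j$ is in the scope of a\/ $\Box$. Then there are formulas $\gamma_1,\dots,\gamma_m$ in the variables $\bar x$ such that
\[
\gamma_i\leftrightarrow\beta_i(\bar x,\gamma_1,\dots,\gamma_m)\in\GL\quad(i=1,\dots,m).
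\]
\end{Theorem}

Theorem~\ref{fixed} is often stated for $m=1$. The general case follows by eliminating the variables $y_j$ one at a time.

\section{Branching Patterns}

For a finite sequence $\bar n=\langle n_1,\dots,n_r\rangle$ in $\omega$, let $\bar n^+=1+\max_i n_i$, where $\bar n^+=0$ if $r=0$.

\begin{Definition}
A \emph{pattern} is a set $\cA$ of finite sequences in $\omega$ that contains the empty sequence and is closed under rearrangement of terms. An $\cA$-\emph{tree} is a tree in which, for each point, the list of the depths of its children belongs to $\cA$. An $\cA$-\emph{model} is a model on an $\cA$-tree. We denote by $\LL(\cA)$ the logic consisting of the formulas valid in all $\cA$-trees.
\end{Definition}

Thus, $\LL(\cA)$ extends $\GL$ and has the finite model property. If $\M$ is an $\cA$-model, then so are its cones, and so is $\sigma\M$ for every substitution $\sigma$.

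Suppose $\M_1,\dots,\M_r$ are $\cA$-models, of respective depths $n_1,\dots,n_r$, where $\bar n\in\cA$. Take their disjoint union and adjoin a new root, with any label, whose children are the old roots. The result is an $\cA$-model of depth $\bar n^+$, which we call a \emph{graft} of $\M_1,\dots,\M_r$. Its root plays the part of the point $e_{ab}$ in \cite{MRW20}.

\begin{Definition}\label{loose}
A pattern $\cA$ is \emph{loose} if the following holds for all $\bar n\in\cA$ and $N\in\omega$: every sequence got from $\bar n$ by retaining the terms less than $N$, and replacing the others by pairwise distinct numbers $\geq N$, belongs to $\cA$.
\end{Definition}

\begin{Examples}\label{examples}
For $I\subseteq\omega$ and $2\leq k\leq\omega$, let $\cA_{I,k}$ consist of the finite sequences of length at most $k$ in which no element of $I$ occurs more than once. The replacement in Definition~\ref{loose} preserves length and creates no repetition, so $\cA_{I,k}$ is loose. \qed
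\end{Examples}

\section{Schedules}

In this section and the next two, we fix a pattern $\cA$, the logic $\LL=\LL(\cA)$, a formula $\varphi$, and a finite set $\Gamma$ of formulas that contains $\varphi$ and is closed under subformulas. Let $X=\Gamma\cap\Var$.

Subsets of $\Gamma$ will be called \emph{states}. For a point $u$ of a model, define
\[
s(u)=\{\psi\in\Gamma: u\models\psi\wedge\Box\psi\}
\quad\text{and}\quad
t(u)=\{\psi\in\Gamma: u\models\Box\psi\}.
\]
Then $t(u)$ is the intersection of the states $s(v)$, taken over the children $v$ of $u$. (The empty intersection is interpreted as $\Gamma$.) The \emph{profile} of $u$ is the pair $\langle d(u),s(u)\rangle$.

Given $a\subseteq X$ and $t\subseteq\Gamma$, we can evaluate each member of $\Gamma$ classically, treating a variable as true iff it belongs to $a$, and a formula $\Box\psi$ as true iff $\psi\in t$. Let $a\cdot t$ be the set of members of $t$ that come out true. In every model,
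\begin{equation}\label{step}
s(u)=a\cdot t(u),\quad\text{where $a$ is the intersection of $X$ with the label of $u$.}
\end{equation}

\begin{Definition}\label{schedule}
A \emph{schedule} (for $\varphi$) is a set $P$ of pairs $\langle n,s\rangle$, with $n\in\omega$ and $\varphi\in s\subseteq\Gamma$, that has the following property.
\begin{itemize}
\item[(S)] Whenever $r\geq0$ and $\langle n_1,s_1\rangle,\dots,\langle n_r,s_r\rangle\in P$ and $\bar n\in\cA$, then there exists $a\subseteq X$ such that $\langle\bar n^+,\,a\cdot\bigcap_i s_i\rangle\in P$.
\end{itemize}
A $P$-\emph{model} is an $\cA$-model all of whose points have their profiles in $P$. We denote by $P^\circ$ the set of profiles of points of $P$-models, and we say that $P$ is \emph{realized} if $P=P^\circ$.
\end{Definition}

Note that $\varphi$ holds throughout every $P$-model. As cones of $P$-models are $P$-models, each member of $P^\circ$ is the profile of the \emph{root} of a $P$-model.

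\begin{Lemma}\label{core}\
\begin{enumerate}
\item If $P$ is a schedule, then $P^\circ$ is a realized schedule, and the $P^\circ$-models are just the $P$-models.
\item Every realized schedule is contained in one that is maximal among the realized schedules.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Clearly, $P^\circ\subseteq P$ and the two sets have the same models, so it remains only to verify (S) for $P^\circ$. Let $\langle n_i,s_i\rangle\in P^\circ$ for $i=1,\dots,r$, with $\bar n\in\cA$. Choose $P$-models whose roots have these profiles, and choose $a$ as in (S) for $P$. The graft of these models with root label $a$ is a $P$-model, by (\ref{step}). The profile $\langle\bar n^+,a\cdot\bigcap_i s_i\rangle$ of its root therefore belongs to $P^\circ$.

(ii) The hypothesis of (S) involves only finitely many pairs, so the union of a non-empty chain of realized schedules is a schedule. It is clearly realized, so Zorn's Lemma applies.
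\end{proof}

For a unifier $\sigma$ of $\varphi$, let $P_\sigma$ be the set of profiles of points of the models $\sigma\M$, where $\M$ ranges over the $\cA$-models. The proof of the next lemma resembles the argument that accompanies the hat construction in \cite{MRW20}: a substitution must give some value to the root of each graft.

\begin{Lemma}\label{image}
Let $\sigma$ and $\tau$ be unifiers of $\varphi$.
\begin{enumerate}
\item $P_\sigma$ is a realized schedule.
\item If\/ $\Gamma$ is the set of subformulas of $\varphi$, and $\sigma\preccurlyeq\tau$, then $P_\sigma\subseteq P_\tau$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) As $\sigma\varphi\in\LL$, it follows from (\ref{subst}) that $\varphi\in s$ for all $\langle n,s\rangle\in P_\sigma$. Let $\langle n_i,s_i\rangle\in P_\sigma$ for $i=1,\dots,r$, with $\bar n\in\cA$. Passing to cones, we obtain $\cA$-models $\M_i$ such that the root of $\sigma\M_i$ has profile $\langle n_i,s_i\rangle$. Then $\M_i$ has depth $n_i$, because $\M_i$ and $\sigma\M_i$ are based on the same tree. We can therefore form a graft $\M$ of $\M_1,\dots,\M_r$. By (\ref{step}), the root of $\sigma\M$ has profile $\langle\bar n^+,a\cdot\bigcap_i s_i\rangle$ for some $a\subseteq X$. This proves (S). The schedule $P_\sigma$ is realized, because every model of the form $\sigma\M$, with $\M$ an $\cA$-model, is a $P_\sigma$-model.

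(ii) Let $\theta$ witness $\sigma\preccurlyeq\tau$. For each $\cA$-model $\M$, the models $\sigma\M$ and $\tau(\theta\M)$ agree on the variables in $X$, by (\ref{subst}), so their points have the same profiles.
\end{proof}

\section{Retractions}

A schedule need not be describable by a formula. The following condition ensures that it is.

\begin{Definition}
A schedule $P$ is \emph{tame} if there exists $N\in\omega$ such that, for all $n\geq N$ and all states $s$, we have $\langle n,s\rangle\in P$ iff $\langle N,s\rangle\in P$.
\end{Definition}

Condition (S) is a form of Ghilardi's extension property, and the next result is a version of his characterization of projective formulas \cite{Ghi00}. We give a direct proof.

\begin{Theorem}\label{retraction}
For each tame schedule $P$, there is a substitution $\rho$, sending the members of $X$ to formulas in $X$ and fixing all other variables, such that
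\begin{enumerate}
\item $\rho\M$ is a $P$-model, for every $\cA$-model $\M$, and
\item $\rho\M=\M$, for every $P$-model $\M$.
\end{enumerate}
Consequently, $\rho$ is a unifier of $\varphi$ with $P_\rho=P^\circ$, and $\sigma\equiv\sigma\rho$ for every unifier $\sigma$ of $\varphi$ such that $P_\sigma\subseteq P$.
\end{Theorem}

\begin{proof}
Let $N$ witness tameness, and write $e(u)=\min\{d(u),N\}$. For $e\leq N$ and $t\subseteq\Gamma$ and $b\subseteq X$, define $g(e,t,b)\subseteq X$ as follows. If $\langle e,b\cdot t\rangle\in P$, then $g(e,t,b)=b$. Otherwise, $g(e,t,b)$ is some set $a\subseteq X$ with $\langle e,a\cdot t\rangle\in P$, provided that one exists, and it is $\emptyset$ if none does.

Take a new variable $x'$ for each $x\in X$, and let $\psi'$ result from $\psi\in\Gamma$ by priming all of its variables. The number $e(u)$ is determined by the truth values at $u$ of $\Box\bot,\dots,\Box^N\bot$. So, for each $x\in X$, there is a Boolean combination $\beta_x$ of these formulas, the variables in $X$ and the formulas $\Box\psi'$ $(\psi\in\Gamma)$ such that, at any point $u$ of any model,
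\[
u\models\beta_x\quad\text{iff}\quad
x\in g\bigl(e(u),\ \{\psi\in\Gamma:u\models\Box\psi'\},\ \{z\in X:u\models z\}\bigr).
\]
The primed variables occur in $\beta_x$ only in the scope of $\Box$. By Theorem~\ref{fixed}, there are formulas $\rho x$ $(x\in X)$, in the variables $X$, such that each $\rho x$ is equivalent in $\GL$ to the result of replacing every $z'$ by $\rho z$ in $\beta_x$.

This replacement turns $\Box\psi'$ into $\Box\rho\psi$. Hence, by (\ref{subst}), the following is true for each point $u$ of a model $\M$. If $b$ and $a$ are the sets of variables from $X$ that hold at $u$ in $\M$ and in $\rho\M$, respectively, then
\begin{equation}\label{recursion}
a=g(e(u),t,b),\quad\text{where $t$ is the value of $t(u)$ in $\rho\M$.}
\end{equation}
We prove (i) and (ii) by induction on the depths of points.

(i) Suppose that, in $\rho\M$, the children of $u$ have their profiles in $P$. Their depths form a sequence in $\cA$, so by (S), there exists $c\subseteq X$ with $\langle d(u),c\cdot t\rangle\in P$. By tameness, $\langle e(u),c\cdot t\rangle\in P$. Then (\ref{recursion}) and the definition of $g$ give $\langle e(u),a\cdot t\rangle\in P$, whence $\langle d(u),a\cdot t\rangle\in P$. This is the profile of $u$ in $\rho\M$, by (\ref{step}).

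(ii) Suppose $\M$ is a $P$-model, with which $\rho\M$ agrees on the proper descendants of $u$. Then $t$ is also the value of $t(u)$ in $\M$, so $\langle d(u),b\cdot t\rangle\in P$. By tameness and (\ref{recursion}), $a=b$.

Now $\rho$ unifies $\varphi$, by (i), and $P_\rho=P^\circ$, by (i) and (ii). Finally, suppose $P_\sigma\subseteq P$. For each $\cA$-model $\M$, the model $\sigma\M$ is a $P$-model, so
\[
(\sigma\rho)\M=\rho(\sigma\M)=\sigma\M,
\]
by (\ref{subst}) and (ii). Thus, $\sigma\equiv\sigma\rho$.
\end{proof}

\section{The Existence of Bases}

Zorn's Lemma gave us maximal realized schedules, but it does not tell us that they come from substitutions. That is where looseness is needed.

\begin{Lemma}\label{saturation}
If $\cA$ is loose, then every schedule is contained in a tame schedule.
\end{Lemma}

\begin{proof}
Let $P$ be a schedule. Call a state $s$ \emph{recurrent} if $\langle n,s\rangle\in P$ for infinitely many $n$. As there are only finitely many states, we can choose $N$ so that $s$ is recurrent whenever $\langle n,s\rangle\in P$ for some $n\geq N$. Let
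\[
Q=P\cup\{\langle n,s\rangle: n\geq N\text{ and }\langle m,s\rangle\in P\text{ for some }m\geq N\}.
\]
It suffices to verify (S) for $Q$, since $N$ will then witness tameness.

Let $\langle n_i,s_i\rangle\in Q$ for $i=1,\dots,r$, with $\bar n\in\cA$. If every $n_i$ is less than $N$, then these pairs belong to $P$, and (S) for $P$ supplies the required set $a$. Assume, therefore, that some $n_i$ is at least $N$, so that $\bar n^+>N$.

For each $i$ with $n_i\geq N$, the state $s_i$ is recurrent. For these indices, we can therefore choose pairwise distinct numbers $m_i\geq N$ with $\langle m_i,s_i\rangle\in P$. For the other indices, let $m_i=n_i$. Then $\bar m\in\cA$, by looseness, and every $\langle m_i,s_i\rangle$ belongs to $P$. So, there exists $a\subseteq X$ with $\langle\bar m^+,a\cdot\bigcap_i s_i\rangle\in P$. As $\bar m^+$ and $\bar n^+$ both exceed $N$, it follows that $\langle\bar n^+,a\cdot\bigcap_i s_i\rangle\in Q$.
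\end{proof}

\begin{Theorem}\label{bases}
Let $\cA$ be a loose pattern. Then every formula $\varphi$ has a basis of unifiers in $\LL(\cA)$, so $\LL(\cA)$ is not nullary.

More exactly, let\/ $\Gamma$ be the set of subformulas of $\varphi$. Then there is a basis $\{\rho_P\}$, indexed without repetition by the maximal realized schedules $P$, such that $\sigma\equiv\sigma\rho_P$ whenever $\sigma\preccurlyeq\rho_P$.
\end{Theorem}

\begin{proof}
Let $P$ be a maximal realized schedule. By Lemma~\ref{saturation}, $P$ is contained in a tame schedule $Q$. Then $P=P^\circ\subseteq Q^\circ$, and $Q^\circ$ is a realized schedule, by Lemma~\ref{core}(i), so $P=Q^\circ$. Let $\rho_P$ be the unifier associated with $Q$ in Theorem~\ref{retraction}. Its schedule is $P$, and
\begin{equation}\label{factor}
\sigma\equiv\sigma\rho_P\quad\text{for every unifier $\sigma$ of $\varphi$ with $P_\sigma\subseteq P$.}
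\end{equation}

If $\sigma$ is any unifier of $\varphi$, then $P_\sigma$ is contained in a maximal realized schedule $P$, by Lemmas~\ref{image}(i) and \ref{core}(ii). Then $\sigma\preccurlyeq\rho_P$, by (\ref{factor}), so the set $\{\rho_P\}$ is complete. If $\rho_P\preccurlyeq\rho_{P'}$, then $P\subseteq P'$, by Lemma~\ref{image}(ii), whence $P=P'$, by maximality. Thus, $\{\rho_P\}$ is a basis. Finally, if $\sigma\preccurlyeq\rho_P$, then $\sigma$ unifies $\varphi$ and $P_\sigma\subseteq P$, by Lemma~\ref{image}(ii), so (\ref{factor}) applies.
\end{proof}

\begin{Remark}
In particular, $\rho_P\equiv\rho_P\rho_P$, so $\rho_P$ induces a retraction of the free algebra over $X$ in the variety of Magari algebras that corresponds to $\LL(\cA)$. In that variety, therefore, every homomorphism from a finitely presented algebra $\boldsymbol{B}$ into a free algebra factors through a projective homomorphic image of $\boldsymbol{B}$.

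Also, the relation $\sigma\equiv\sigma\rho_P$ concerns all variables. The same set $\{\rho_P\}$ is consequently a basis for the finer instantiation order considered in \cite{BF25}, so our results do not depend on which of the two orders is used.
\end{Remark}

\section{The Logics $\GL_I$: A Case Study}

Throughout this section and the next, $I,J\subseteq\omega$ and $2\leq k\leq\omega$. Recalling Examples~\ref{examples}, we define
\[
\GL_{I,k}=\LL(\cA_{I,k})\quad\text{and}\quad\GL_I=\GL_{I,\omega}.
\]
By Theorem~\ref{segerberg}, $\GL_\emptyset=\GL$. Every chain is an $\cA_{I,k}$-tree, and any two $\cA_{I,k}$-models of different depths have a graft.

For distinct variables $p,q$, consider the formula
\[
\chi:=(\Dia p\wedge\Dia q)\to\Dia\Dia(p\vee q).
\]
It fails at a point $u$ iff some child of $u$ satisfies $p$, some child satisfies $q$, and no proper descendant of a child satisfies $p\vee q$. For $n\in\omega$, define a substitution $\sigma_n$ by
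\[
\sigma_np=\delta_n\wedge p\quad\text{and}\quad\sigma_nq=\delta_n\wedge\neg p.
\]

\begin{Lemma}\label{antichain}
The following hold in $\GL_{I,k}$.
\begin{enumerate}
\item $\sigma_n$ is a unifier of $\chi$ iff $n\in I$.
\item If $m\neq n$, then no unifier of $\chi$ has both $\sigma_m$ and $\sigma_n$ as instances.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\C_n$ [resp.\ $\C'_n$] be the model on a chain of depth $n$ in which $p$ is true [resp.\ false] everywhere. In $\sigma_n\C_n$, the variable $p$ holds at the root only, and $q$ holds nowhere. In $\sigma_n\C'_n$, the roles of $p$ and $q$ are reversed.

(i) In any model of the form $\sigma_n\M$, the variables $p$ and $q$ hold only at points of depth $n$, and never together. So, if $\chi$ fails at a point of $\sigma_n\M$, then that point has two distinct children of depth $n$. When $n\in I$, this cannot happen in an $\cA_{I,k}$-model. When $n\notin I$, there is a graft $\M$ of $\C_n$ and $\C'_n$, and $\chi$ fails at the root of $\sigma_n\M$.

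(ii) Suppose that $\theta_1$ and $\theta_2$ witness $\sigma_m\preccurlyeq\tau$ and $\sigma_n\preccurlyeq\tau$, respectively. By (\ref{subst}), the model $\tau(\theta_1\C_m)$ agrees with $\sigma_m\C_m$ on $p$ and $q$, while $\tau(\theta_2\C'_n)$ agrees likewise with $\sigma_n\C'_n$. As $m\neq n$, there is a graft $\M$ of $\theta_1\C_m$ and $\theta_2\C'_n$. In $\tau\M$, one child of the root satisfies $p$, the other satisfies $q$, and none of their proper descendants satisfies $p\vee q$. Thus, $\chi$ fails at the root of $\tau\M$, so $\tau$ does not unify $\chi$.
\end{proof}

We can now answer the question posed in the introduction.

\begin{Theorem}\label{main}\
\begin{enumerate}
\item $\GL_{I,k}\subseteq\GL_{J,k}$ iff $I\subseteq J$.
\item If $I$ is infinite, then $\GL_{I,k}$ has infinitary unification type.
\item If $I$ is finite, then $\GL_{I,k}$ has finitary unification type.
\end{enumerate}
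\end{Theorem}

\begin{proof}
(i) If $I\subseteq J$, then $\cA_{J,k}\subseteq\cA_{I,k}$, so $\GL_{I,k}\subseteq\GL_{J,k}$. If $n\in I\setminus J$, then $\sigma_n\chi\in\GL_{I,k}\setminus\GL_{J,k}$, by Lemma~\ref{antichain}(i).

(ii) As $\cA_{I,k}$ is loose, every formula has a basis, by Theorem~\ref{bases}. Each of the infinitely many unifiers $\sigma_n$ $(n\in I)$ of $\chi$ is an instance of some member of a basis for $\chi$. By Lemma~\ref{antichain}(ii), no member serves for two values of $n$, so that basis is infinite.

(iii) Choose $N$ greater than every element of $I$. Let $P$ be a maximal realized schedule for a formula $\varphi$, where $\Gamma$ is the set of subformulas of $\varphi$. Define $Q$ as in the proof of Lemma~\ref{saturation}, using the present $N$. That proof shows that $Q$ is a schedule. Indeed, recurrence was used there only to make the numbers $m_i\geq N$ distinct, and that is now unnecessary, as they lie outside $I$. By maximality, $P=Q^\circ$.

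The set $Q$ is determined by its pairs $\langle n,s\rangle$ with $n\leq N$, so there are only finitely many possibilities for $Q$, and hence for $P$. By Theorem~\ref{bases}, $\varphi$ has a finite basis.

To see that the type is not unitary, consider the unifiers $p\mapsto\top$ and $p\mapsto\bot$ of $\Box p\vee\Box\neg p$. Suppose both are instances of $\tau$. Then there are models $\M_0$ and $\M_1$, on chains of depths $0$ and $1$, such that $p$ holds at the root of $\tau\M_0$ and fails at the root of $\tau\M_1$. If $\M$ is a graft of $\M_0$ and $\M_1$, then $\Box p\vee\Box\neg p$ fails at the root of $\tau\M$, so $\tau$ is not a unifier.
\end{proof}

\begin{Corollary}
There are $2^{\aleph_0}$ normal extensions of\/ $\GL$ that have the finite model property and infinitary unification type. The intersection of all such extensions is $\GL$ itself.
\end{Corollary}

\begin{proof}
The first claim follows from Theorem~\ref{main}(i),(ii). A formula outside $\GL$ is refuted in some tree, of depth $n$ say, by Theorem~\ref{segerberg}. That tree is an $\cA_{I,\omega}$-tree for the infinite set $I=\{n,n+1,\dots\}$, so the formula is outside $\GL_I$.
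\end{proof}

\begin{Remark}
When $I$ is infinite, an infinite basis is needed even for a formula in one variable $x$. Let $\chi^*$ result from $\chi$ by replacing $p$ and $q$ with
\[
\alpha:=\neg x\wedge\Box x\wedge\Dia\top\quad\text{and}\quad\beta:=x\wedge\Box\neg x\wedge\Dia\top,
\]
respectively. Let $\gamma$ be $(\Box\bot\to x)\wedge\Box(\Box\bot\to x)$, which says that $x$ holds at all leaves of the cone. For $n\geq1$, let $\sigma_n^*x$ be $\gamma\leftrightarrow\neg\delta_n$.

The models $\M$ and $\sigma_n^*\M$ agree at their leaves. So, if $\alpha$ [resp.\ $\beta$] holds at $u$ in $\sigma_n^*\M$, then $\gamma$ is true [resp.\ false] at $u$ in $\M$, and in both cases $d(u)=n$. Moreover, if $\M$ is a chain of depth $n$ in which $x$ is everywhere true [resp.\ false], then $\alpha$ [resp.\ $\beta$] holds at the root of $\sigma_n^*\M$. As $\alpha$ and $\beta$ are incompatible, the proof of Lemma~\ref{antichain} applies to $\chi^*$ and the substitutions $\sigma_n^*$ $(n\geq1)$.
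\end{Remark}

\section{Admissible Rules and Axiomatization}

A rule $\varphi/\psi$ is \emph{admissible} in a logic if every unifier of $\varphi$ is a unifier of $\psi$. Ghilardi's decision procedure for admissibility runs through a finite basis for $\varphi$. No such basis need exist here, but schedules can be used instead.

\begin{Lemma}\label{admissible}
Let $\cA$ be loose, and let\/ $\Gamma$ consist of the subformulas of $\varphi$ and of $\psi$. Then $\varphi/\psi$ is inadmissible in $\LL(\cA)$ iff some realized schedule for $\varphi$ contains a pair $\langle n,s\rangle$ with $\psi\notin s$.
\end{Lemma}

\begin{proof}
If $\sigma$ unifies $\varphi$ but not $\psi$, then $P_\sigma$ is such a schedule, by Lemma~\ref{image}(i). Conversely, given such a schedule $P$, there is a $P$-model $\M$ in which $\psi$ fails at some point. By Lemma~\ref{saturation} and Theorem~\ref{retraction}, there is a unifier $\rho$ of $\varphi$ with $\rho\M=\M$. Then $\rho\psi$ fails at a point of $\M$, by (\ref{subst}), so $\rho$ does not unify $\psi$.
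\end{proof}

We shall use B\"uchi's theorem \cite{Buc62} that the monadic second order theory of $\langle\omega;<\rangle$ is decidable.

\begin{Theorem}\label{decidable}
Let $I$ be ultimately periodic \textup{(}e.g., $I=\omega$\textup{)}. Then $\GL_{I,k}$ is decidable, and so is its set of admissible rules. Moreover, the cardinality of a basis for a given formula can be computed.
\end{Theorem}

\begin{proof}
Identify a set $P$ of pairs with the finite family of sets $\{n:\langle n,s\rangle\in P\}$, indexed by the states $s$. Any list of pairs $\langle n_i,s_i\rangle$ has a sublist of length at most $2^{|\Gamma|}+1$ with the same states and the same greatest first co-ordinate. As $\cA_{I,k}$ is closed under deletion of terms, it suffices to impose (S) on lists of at most this length.

By induction on depth, a schedule $P$ is realized iff each of its members has the form $\langle\bar n^+,a\cdot\bigcap_i s_i\rangle$ for some $a\subseteq X$ and some list of pairs $\langle n_i,s_i\rangle\in P$ with $\bar n\in\cA_{I,k}$. The same bound on lengths applies here.

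Since $I$ is definable in the monadic second order language of $\langle\omega;<\rangle$, we can therefore construct, from $\varphi$ and $\Gamma$, a formula of that language saying that $P$ is a realized schedule. By Lemma~\ref{admissible} and B\"uchi's theorem, admissibility is decidable. So is theoremhood, because $\psi\in\GL_{I,k}$ iff $\top/\psi$ is admissible.

Maximality among realized schedules is expressible too. There are only finitely many maximal realized schedules iff, for some $N$, any two of them that agree below $N$ are equal. This can be decided. If it holds, then their number is found by testing successively whether there are at least $1,2,\dots$ of them. Now Theorem~\ref{bases} yields the last claim.
\end{proof}

Each of our infinitary logics is the union of a chain of finitary ones, as the final result shows. In its statement, $I_N$ abbreviates $\{n\in I:n<N\}$.

\begin{Proposition}\label{union}
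$\GL_{I,k}=\bigcup_{N\in\omega}\GL_{I_N,k}$. Consequently, if $I$ is infinite, then $\GL_{I,k}$ is not finitely axiomatizable.
\end{Proposition}

\begin{proof}
Let $\varphi\in\GL_{I,k}$, and let $P$ be the schedule of the identity substitution, regarded as a unifier of $\varphi$. Thus, $P$ consists of all profiles of points of $\cA_{I,k}$-models. Choose $N$ and $Q$ as in the proof of Lemma~\ref{saturation}. We claim that each point $u$ of an $\cA_{I_N,k}$-model has its profile in $Q$.

Assume inductively that the profiles $\langle n_i,s_i\rangle$ of the children of $u$ belong to $Q$. As before, replace the terms $n_i\geq N$ by distinct numbers $m_i\geq N$ with $\langle m_i,s_i\rangle\in P$, retaining the other terms. The resulting sequence $\bar m$ belongs to $\cA_{I,k}$. Take $\cA_{I,k}$-models whose roots have the profiles $\langle m_i,s_i\rangle$, and form their graft, giving its root the label of $u$. This shows that $\langle\bar m^+,s(u)\rangle\in P$. Either $\bar m^+=d(u)$, or both numbers exceed $N$, so $\langle d(u),s(u)\rangle\in Q$, as claimed.

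Since $\varphi$ belongs to every state occurring in $Q$, it follows that $\varphi\in\GL_{I_N,k}$. The reverse inclusion holds by Theorem~\ref{main}(i). If $\GL_{I,k}$ were finitely axiomatizable, then it would equal some $\GL_{I_N,k}$, whence $I=I_N$, again by Theorem~\ref{main}(i).
\end{proof}

Our construction therefore does not settle whether a finitely axiomatizable modal logic can be infinitary. Nor does it settle the corresponding question for intermediate logics. In the Brouwerian setting of \cite{MRW20}, and likewise for Heyting algebras, a $p$-morphism may lower the depth of a point. Siblings of different depths can then be sent to siblings of the same depth, so the restriction defining $\GL_I$ does not persist in $p$-morphic images there.

\end{document}
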